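# A short proof of the characterization of logics with an equational completeness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moraschini characterized the logics that have an algebraic semantics among those having a theorem in which a variable occurs. In particular, a nontrivial protoalgebraic logic has one exactly when two distinct formulas are logically equivalent. We give a short, self-contained proof, in which the required algebras are obtained by changing some entries in the operation tables of the formula algebra. The argument also characterizes all logics with an algebraic semantics whose language has a connective of arity at least two. A second explicit construction gives a short proof of Moraschini's graph-based and locally tabular classifications.

## 1. Introduction

A *logic* ⊢ is a substitution-invariant consequence relation, not necessarily finitary, on the formula algebra $Fm$ of an algebraic language. For a set $\tau(x)$ of equations and an algebra $A$, let $\tau(A)$ be the set of elements satisfying $\tau$. A class $K$ of algebras is a *$\tau$-algebraic semantics* for ⊢ if the matrices $\langle A,\tau(A)\rangle$, $A\in K$, induce ⊢ [1]. Having such a semantics is what it means to admit an equational completeness theorem.

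Formulas $\alpha,\beta$ are *logically equivalent*, written $\alpha\equiv\beta$, if $\chi(\alpha,\bar z)\dashv\vdash\chi(\beta,\bar z)$ for every formula $\chi$. A logic is:

- *trivial* if $x\vdash y$;
- *graph-based* if its language consists of constants and at most one unary connective $\Box$;
- *assertional* if, for some formula $\theta(x)$, it is induced by matrices $\langle A,\{e\}\rangle$ in which $\theta$ has constant value $e$;
- *protoalgebraic* if $\vdash\Delta(x,x)$ and $x,\Delta(x,y)\vdash y$ for some set of formulas $\Delta(x,y)$.

The class $\mathrm{Alg}(\vdash)$ consists of the algebras in which, for all $a\ne b$, there are a unary polynomial $p$ and a deductive filter containing exactly one of $p(a),p(b)$.

The results to be proved are the following.

**Theorem A** (Moraschini [5, Thm. 8.1]). *Let ⊢ be a nontrivial logic with a theorem in which a variable occurs. Then ⊢ has an algebraic semantics if and only if either*

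1. *it is graph-based and assertional, or*
2. *it is not graph-based, and there are distinct formulas $\varphi\equiv\psi$ with $\mathrm{Var}(\varphi)\cup\mathrm{Var}(\psi)=\{x\}$.*

*In (2), the condition $\varphi\equiv\psi$ may be replaced by the validity of $\varphi\approx\psi$ in $\mathrm{Alg}(\vdash)$, or in some matrix semantics for ⊢.*

**Corollary B** ([5, Thm. 9.3]). *A nontrivial protoalgebraic logic has an algebraic semantics if and only if two distinct formulas are logically equivalent.*

### Previous work

Algebraic semantics were introduced by Blok and Pigozzi [1]. Blok and Rebagliato [2] constructed one for every logic with an idempotent connective, and found the necessary condition that we call *safety* below.

To my knowledge, the only previous proof of Theorem A is that of [5]. Its core, [5, Thm. 6.2], pads an identity with long marker words and studies the congruences generated by instances of the padded identity. It uses Maltsev's description of generated congruences, a linearized formula, and an induction along Maltsev chains with an analysis of subformula trees at each step.

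That argument is written out for two unary connectives. The case of a connective of arity at least two, which Corollary B needs, is left as analogous. It does not transfer verbatim: [5, Claim 6.6] fails when the only connective is binary, because substituting a tall complete binary tree for $x$ produces an instance of any given linear formula.

### What is new

- **A direct construction.** Lemma 3 writes down the algebras, and we verify them by evaluating two terms. Congruence generation, Maltsev chains and linearization are not needed. Both kinds of language are treated in full. Sections 2–4 contain the entire proof of Theorem A and Corollary B.
- **A stronger theorem.** Theorem C solves [5, Problem 1], on logics that need not have theorems, for every language with a connective of arity at least two.
- **A short graph-based classification.** In Section 6, a shift register replaces the combinatorial appendix of [5]. Two of the four families of rules in the classification turn out to be redundant.

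The idea of padding comes from [5], and our necessity arguments are shortened versions of those given there. Prescribing the values of non-overlapping terms is a classical device in equational logic; see McNulty [4]. No result of these papers is assumed.

## 2. Preliminaries

We first recall the Lindenbaum–Tarski construction (see [3]). A *theory* is a deductively closed set of formulas. For a theory $\Gamma$, put $\alpha\equiv_\Gamma\beta$ if
$$p(\alpha)\in\Gamma\iff p(\beta)\in\Gamma\qquad\text{for every unary polynomial $p$ of }Fm.$$
This is a congruence, $\Gamma$ is a union of its classes, and $\equiv$ is the intersection of all the $\equiv_\Gamma$. Let $\langle A_\Gamma,F_\Gamma\rangle$ be the quotient of $\langle Fm,\Gamma\rangle$ by $\equiv_\Gamma$.

The matrices $\langle Fm,\Gamma\rangle$ induce ⊢, by substitution invariance. If $\pi:B\to A$ is a surjective homomorphism, then $\langle B,\pi^{-1}F\rangle$ and $\langle A,F\rangle$ induce the same logic, because valuations lift along $\pi$. Hence the matrices $\langle A_\Gamma,F_\Gamma\rangle$ induce ⊢, and we have the following criterion.

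> **(†)** To obtain a $\tau$-algebraic semantics, it suffices to find, for each theory $\Gamma$, an algebra $B$ and a surjective homomorphism $\pi:B\to A_\Gamma$ with $\tau(B)=\pi^{-1}F_\Gamma$.

Call an equation $\varepsilon(x)\approx\delta(x)$ *safe* if $\varepsilon(\gamma)\equiv_\Gamma\delta(\gamma)$ whenever $\Gamma$ is a theory and $\gamma\in\Gamma$. A *solution* of the equation is a formula $\gamma$ such that $\varepsilon(\gamma)$ and $\delta(\gamma)$ are the same formula. Call the equation *good* if it is safe and all its solutions are theorems.

**Lemma 1** (standard).

(a) *If ⊢ has a $\tau$-algebraic semantics, then every equation in $\tau$ is safe, and every common solution of $\tau$ is a theorem.*

(b) *We have $\alpha\equiv\beta$ iff $\alpha\approx\beta$ holds in $\mathrm{Alg}(\vdash)$, iff it holds in some matrix semantics for ⊢.*

*Proof.* (a) Let $\varepsilon\approx\delta$ belong to $\tau$. A valuation satisfying $\tau(\gamma)$ gives $p(\varepsilon(\gamma))$ and $p(\delta(\gamma))$ the same value. So these formulas are interderivable in the presence of $\gamma$. If $\gamma$ is a common solution, every valuation satisfies $\tau(\gamma)$, so $\gamma$ is a theorem.

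(b) Suppose $\alpha\equiv\beta$. Use $\chi(\alpha,\bar z)\dashv\vdash\chi(\beta,\bar z)$, with fresh variables $\bar z$ standing for the parameters of a polynomial. It shows that no polynomial and filter separate the values of $\alpha$ and $\beta$ under a valuation. Thus $\alpha\approx\beta$ holds in $\mathrm{Alg}(\vdash)$. This class contains every $A_\Gamma$, so an equation valid in it holds in a matrix semantics. Finally, the sides of an equation valid in a matrix semantics are interchangeable in every formula. ∎

By (b), $\equiv$ is closed under substitution. In particular, an equation in $x$ with logically equivalent sides is safe.

**Lemma 2.** *If distinct formulas $\alpha,\beta$ become equal when $\gamma$ is substituted for a variable $y$, then $\gamma$ is a subformula of $\alpha$ or $\beta$ and does not contain $y$.*

*Proof.* If neither formula is $y$, they have the same outermost symbol, and we apply induction to a pair of corresponding arguments that differ. Otherwise, say $\alpha=y\ne\beta$. Then $\gamma=\beta[\gamma/y]$. Comparing lengths shows that $y$ does not occur in $\beta$, so $\gamma=\beta$. ∎

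## 3. The construction

**Lemma 3.** *Let $\lambda(x)\approx\rho(x)$ be a good equation whose sides contain $x$ and are not variables. Suppose that*

(a) *no non-variable proper subformula of $\lambda$ or $\rho$ has a substitution instance of the form $\lambda(\gamma)$;*

(b) *$\lambda(\gamma')=\rho(\gamma)$ implies $\gamma'=\gamma$.*

*Then ⊢ has a $\{\lambda\approx\rho\}$-algebraic semantics.*

*Proof.* Fix a theory $\Gamma$. Let $r:Fm\to Fm$ send $\lambda(\gamma)$ to $\rho(\gamma)$ for each $\gamma\in\Gamma$, and fix all other formulas. This is well defined because $x$ occurs in $\lambda$. Let $B$ have universe $Fm$ and, for each connective $g$, the operation
$$g^B(\alpha_1,\dots,\alpha_n)=r\big(g(\alpha_1,\dots,\alpha_n)\big).$$
By safety, $r(\alpha)\equiv_\Gamma\alpha$ for all $\alpha$. So the quotient map is a surjective homomorphism $B\to A_\Gamma$.

Let $\gamma$ be any formula. By (a) and induction, $\sigma^B(\gamma)=\sigma(\gamma)$ for every proper subformula $\sigma$ of $\lambda$ or $\rho$. Therefore
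$$\lambda^B(\gamma)=r(\lambda(\gamma)),\qquad \rho^B(\gamma)=r(\rho(\gamma))=\rho(\gamma),$$
where the last equality follows from (b). If $\gamma\in\Gamma$, both values are $\rho(\gamma)$. If $\gamma\notin\Gamma$, they are $\lambda(\gamma)$ and $\rho(\gamma)$, which differ because $\gamma$ is not a theorem. Thus $\lambda\approx\rho$ defines exactly $\Gamma$ in $B$, and (†) applies. ∎

It remains to arrange (a) and (b) by padding.

**Lemma 4.** *If ⊢ has a connective $f$ of arity at least two and a good equation $\varepsilon\approx\delta$, then it has an algebraic semantics defined by one equation.*

*Proof.* Write $\Box y$ for $f(y,\dots,y)$. Let $h$ denote height, with variables and constants of height $0$. Choose $N>h(\varepsilon),h(\delta)$ and put
$$\lambda=f(\Box^N\varepsilon,\ \Box^{3N}x,\dots,\Box^{3N}x),\qquad
\rho=f(\Box^N\delta,\ \Box^{3N}x,\dots,\Box^{3N}x).$$
This equation is safe and has the same solutions as $\varepsilon\approx\delta$, so it is good. Comparing second arguments gives condition (b) of Lemma 3.

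For (a), write $\lambda(\gamma)=f(\alpha,\beta,\dots)$. Then $N\le h(\alpha)<2N+h(\gamma)$ and $h(\beta)=3N+h(\gamma)$. So every instance of $\lambda$ satisfies
$$h(\alpha)\ge N\quad\text{and}\quad h(\beta)\ge h(\alpha)+N.\tag{$*$}$$
Let $\sigma=f(\sigma_1,\sigma_2,\dots)$ be a proper subformula of $\lambda$ or $\rho$. We check that no instance $\sigma(\gamma)$ satisfies $(*)$. This is clear if $\sigma_1=\sigma_2$. Otherwise $\sigma$ is a subformula of $\varepsilon$ or $\delta$, and there are two cases.

- If $\sigma_1$ is closed, then $h(\sigma_1(\gamma))<N$.
- If $\sigma_1$ contains $x$, then $h(\sigma_2(\gamma))<h(\gamma)+N\le h(\sigma_1(\gamma))+N$.

Hence (a) holds, and Lemma 3 applies. ∎

**Proposition 5** ([5, Thm. 6.2]). *Suppose ⊢ is not graph-based, and there are distinct formulas $\varphi\equiv\psi$ with $\mathrm{Var}(\varphi)\cup\mathrm{Var}(\psi)=\{x\}$. Then ⊢ has an algebraic semantics.*

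*Proof.* Suppose first that some connective has arity at least two. Define $\Box$ as in Lemma 4 and take $M>h(\varphi),h(\psi)$. The equation $\varphi(\Box^Mx)\approx\psi(\Box^Mx)$ is safe, and it has no solution by Lemma 2. Apply Lemma 4.

Otherwise all arities are at most one, and there are distinct unary connectives $\Box,\Diamond$. Say $x$ occurs in $\varphi$. If $\psi$ is closed, then $\varphi(x)\equiv\psi\equiv\varphi(\Box x)$, and we replace $\psi$ by $\varphi(\Box x)$. So we may assume that $\varphi=ux$ and $\psi=vx$, where $u,v$ are distinct words in the unary connectives and $|u|\le|v|$.

Choose $s\in\{\Box,\Diamond\}$ such that $us$ is not a prefix of $v$. Then neither of $us,vs$ is a prefix of the other. Take $N>|v|+1$ and put
$$\lambda=\Box^N\Diamond\,us\,\Diamond x,\qquad \rho=\Box^N\Diamond\,vs\,\Diamond x.$$
These formulas are logically equivalent and have no common instance. So the equation is good and satisfies (b). Every non-variable proper subformula of either side begins with fewer than $N$ boxes followed by a different connective, which gives (a). Apply Lemma 3. ∎

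## 4. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* The last sentence of the theorem is Lemma 1(b). An assertional logic has an $\{x\approx\theta(x)\}$-algebraic semantics by definition, and condition (2) suffices by Proposition 5.

Conversely, let $K$ be a $\tau$-algebraic semantics. By substitution, there is a theorem $\theta$ with $\mathrm{Var}(\theta)=\{x\}$.

Suppose ⊢ is not graph-based. Some equation $\varepsilon\approx\delta$ in $\tau$ has distinct sides and contains $x$. Indeed, otherwise every $\tau(A)$ would be $\emptyset$ or $A$, and ⊢ would be trivial. Since $\theta$ lies in every theory, safety gives $\varepsilon(\theta)\equiv\delta(\theta)$. These formulas are distinct by Lemma 2, so (2) holds.

Suppose ⊢ is graph-based. Then $\theta=\Box^nx$, with $n\ge1$ by nontriviality. We claim that $x\vdash\Box x$. Let $A\in K$ and $a\in\tau(A)$. Equations of $\tau$ in which $x$ occurs on both sides, or on neither, clearly hold at $\Box a$. Up to symmetry, any other equation of $\tau$ has the form $\Box^ix\approx t$ with $t$ closed. It holds at $\theta(a)$ and at $\theta(\Box a)$, so in $A$
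$$t=\Box^{i+n+1}a=\Box(\Box^{i+n}a)=\Box t.$$
Hence $\Box^i(\Box a)=\Box t=t$, proving the claim.

Thus every theory $\Gamma$ is closed under $\Box$. Since the language is graph-based, all members of $\Gamma$ are then $\equiv_\Gamma$-equivalent. So $F_\Gamma$ is a singleton, and its element is the constant value of $\theta$ in $A_\Gamma$. Therefore ⊢ is assertional. ∎

*Proof of Corollary B.* Some $\delta\in\Delta$ contains both $x$ and $y$. Otherwise $\vdash\Delta(x,x)$ would give $\vdash\Delta(x,y)$ by substitution, and hence $x\vdash y$. So there is a connective $f$ of arity at least two, and $\delta(x,x)$ is a theorem containing a variable. Theorem A now gives necessity.

Conversely, let $\alpha\equiv\beta$ be distinct. Pass to $f(\alpha,x,\dots,x)$ and $f(\beta,x,\dots,x)$. Replace the variables other than $x$, one at a time, by a formula in $x$ taller than both current formulas. The two formulas remain equivalent, and they remain distinct by Lemma 2. Apply Proposition 5. ∎

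The other formulations in [5, Thm. 9.3] follow at once. Those involving $\mathrm{Alg}(\vdash)$ or a matrix semantics are given by Lemma 1(b). Also, $Fm/{\equiv}$ satisfies $\alpha\approx\beta$ whenever $\alpha\equiv\beta$, so it is isomorphic to $Fm$ exactly when $\equiv$ is the identity.

This completes the main proof. The remaining sections treat logics that need not have theorems.

## 5. Removing the hypothesis on theorems

**Theorem C.** *A logic with a connective $f$ of arity at least two has an algebraic semantics if and only if it has a good equation. In that case one defining equation suffices.*

*Proof.* Sufficiency is Lemma 4. Conversely, suppose there is a $\tau$-algebraic semantics. If all equations in $\tau$ have identical sides, every formula is a theorem and $x\approx x$ is good.

Otherwise, by Lemma 2, some member of $\tau$ has only finitely many solutions. Hence some finite nonempty subset of $\tau$ has the same common solutions as $\tau$. Two safe equations $\varepsilon\approx\delta$ and $\varepsilon'\approx\delta'$ can be merged into the safe equation
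$$f(\varepsilon,\varepsilon',\dots,\varepsilon')\approx f(\delta,\delta',\dots,\delta'),$$
whose solutions are their common solutions. By Lemma 1(a), merging the finite subset produces a good equation. ∎

## 6. Graph-based and locally tabular logics

For a graph-based logic, consider the rules
$$x,\ y,\ \Box^jx\vdash\Box^jy\qquad(j\ge0).\tag{U}$$
They say exactly that each $F_\Gamma$ has at most one element. If $\Box$ is absent, all exponents are $0$ and (U) is automatic.

**Theorem D** (cf. [5, Thm. 10.2]). *A graph-based logic has an algebraic semantics if and only if one of the following holds.*

- **(G1)** *$\Box$ is present and $x\vdash\Box x$.*
- **(G2)** *$\Box$ is present, (U) holds, and $\Box^kx\approx c$ is safe for some $k\ge1$ and some constant $c$. Safety here means that $x,\Box^{j+k}x\dashv\vdash x,\Box^jc$ for all $j\ge0$.*
- **(G3)** *(U) holds, $y\vdash\theta(x)$ for some formula $\theta(x)$, and either there is a theorem or the safe equations have no common solution.*

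*Proof.* For sufficiency, fix a theory $\Gamma$ and use (†).

Under (G1), identifying all members of $\Gamma$, and nothing else, gives a congruence contained in $\equiv_\Gamma$. Let $B$ be the quotient. The class of $\gamma$ satisfies $x\approx\Box x$ exactly when $\gamma\in\Gamma$.

Under (G2), take $\tau=\{\Box^kx\approx c\}$. If $\Gamma=\emptyset$, take $B=Fm$. Otherwise $F_\Gamma=\{e\}$, and $\Box^ke=c$ in $A_\Gamma$. On the set $B=A_\Gamma^{k+1}$ define the shift register
$$\Box(a_0,\dots,a_k)=(\Box a_0,a_0,\dots,a_{k-1}),\qquad c^B=(\Box^ke,\dots,\Box e,e),$$
and interpret each other constant $d$ as $(d,\dots,d)$. The first projection is a surjective homomorphism onto $A_\Gamma$. Moreover,
$$\Box^k(a_0,\dots,a_k)=(\Box^ka_0,\dots,\Box a_0,a_0),$$
which equals $c^B$ exactly when $a_0=e$.

Under (G3), let $\tau$ consist of $x\approx\theta(x)$ and all safe equations. If $\Gamma\ne\emptyset$, then $F_\Gamma$ consists of the constant value of $\theta$, and $B=A_\Gamma$ works. If $\Gamma=\emptyset$, there are no theorems, so $\tau(Fm)=\emptyset$ and $B=Fm$ works.

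For necessity, let $K$ be a $\tau$-algebraic semantics. The last clause of (G3) holds by Lemma 1(a). Call an equation *mixed* if $x$ occurs on exactly one side. Suppose $\tau$ has no mixed equation. If $\Box$ is present, (G1) holds. If it is absent, then $y\vdash x$ and (G3) holds.

Otherwise, let $k$ be least such that, for some closed formula $t=\Box^nc$, we have $\Box^ka=t$ for all $A\in K$ and $a\in\tau(A)$. In every equation of $\tau$ with distinct sides, each occurrence of $x$ lies under at least $k$ boxes. For mixed equations this is the minimality of $k$. An equation $\Box^ix\approx\Box^jx$ with $i<j$ gives, for $a\in\tau(A)$,
$$\Box^ia=\Box^{i+k(j-i)}a=\Box^{i+k(j-i-1)}t,$$
so again $i\ge k$. Thus membership of $a$ in $\tau(A)$ depends only on $\Box^ka$, and
$$\tau(A)=\emptyset\quad\text{or}\quad\tau(A)=\{a:\Box^ka=t\}.$$
This implies (U). If $n\ge k$, it also gives $y\vdash\Box^{n-k}c$, so (G3) holds. If $n<k$, every $a\in\tau(A)$ satisfies $\Box^k(\Box^{k-n}a)=\Box^kc$. Hence $\Box^{j+k-n}a\in\tau(A)$ iff $\Box^jc\in\tau(A)$, and (G2) holds with exponent $k-n$. ∎

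### Comparison with Moraschini's conditions

The first two clauses of (G3) say that the logic is assertional or *almost assertional*. The latter means that it has no theorems and satisfies the definition of "assertional" with empty filters also allowed. So (G3) combines cases (i) and (iv) of [5, Thm. 10.2], while (G1) is case (ii).

Case (iii) there is (G2) together with two further families of rules. Given finitely many premises $\Box^{u_i}x,\Box^{v_i}x$ with $u_i<v_i$, let $d$ be the greatest common divisor of the numbers $v_i-u_i$, with $\gcd\emptyset=0$.

- One family adds a premise $\Box^lx$ and infers $\Box^{l+g}x$ when $d\mid g$.
- The other infers $\Box^gc$ when $d\mid g+k$.

Both follow from (G2). Each such rule has a premise, so it suffices to check the matrices $\langle A_\Gamma,\{e\}\rangle$. There the premises give $\Box^{v_i-u_i}e=e$ for all $i$, and hence $\Box^de=e$. So $\Box^ge=e$ in the first case, and $\Box^gc=\Box^{g+k}e=e$ in the second.

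### Locally tabular logics

A logic is *locally tabular* if, over any finite set of variables, it has finitely many formulas up to $\equiv$. We recover the classification in [5, Props. 11.3, 11.5, 11.7], without the redundant rules.

**Corollary E.** *Let ⊢ be locally tabular.*

1. *If it is not graph-based, it has an algebraic semantics.*
2. *If it is graph-based with a unary connective, choose $m\le n$ with $\Box^mx\equiv\Box^{n+1}x$. It has an algebraic semantics iff one of (G1)–(G3) holds, with the last clause of (G3) omitted and with $j$, $k$ and the height of $\theta$ at most $n$.*
3. *If its language has only constants, it has an algebraic semantics iff either it has a theorem, or $y\vdash c$ for some constant $c$ and two distinct constants are interderivable.*

*Proof.* (1) Put $\Box x=g(x,\dots,x)$ for a non-constant connective $g$. Two of $x,\Box x,\Box^2x,\dots$ are equivalent, so Proposition 5 applies.

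(2) The equation $\Box^mx\approx\Box^{n+1}x$ is safe and has no solution, so the last clause of (G3) is automatic. The equivalence also reduces every exponent to one that is at most $n$. If this reduces the $k$ of (G2) to $0$, then $y\vdash c$ and (G3) holds.

(3) Only (G3) is relevant, and it holds if there is a theorem. Up to symmetry, a set of equations without a common solution contains $c\approx d$, or both $x\approx c$ and $x\approx d$, for distinct constants $c,d$. So the safe equations have no common solution iff some such $c\approx d$ is safe, that is, $c\dashv\vdash d$. In that case $\theta$ can be taken to be a constant, by substitution. ∎
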